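\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\H{\mathcal{H}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Generalized Benjamin-Ono equation]{Sharp well-posedness for the generalized
Benjamin-Ono equation with quartic or higher nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $\partial_tu+\H\partial_x^2u\pm u^k\partial_xu=0$ is
locally well-posed in $H^s(\R)$, for data of any size and with an analytic flow
map, whenever $k\geq3$ and $s\geq\max(1/4,1/2-1/k)$. The new case is $k=3$. There
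the best earlier result required $s>1/3$, and the flow map was thought not to be
smooth for $s<1/3$. For $k=3$ we also show that small data in $H^{1/4}(\R)$ give
global solutions which scatter, and that the exponent $1/4$ is optimal: the flow
map is not $\C^4$ for $s<1/4$, and not uniformly continuous for $1/6\leq s<1/4$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\subsection{Introduction}

This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{gBO}\tag{gBO}
\left\{\begin{array}{l}\partial_tu+\H\partial_x^2u\pm u^k\partial_xu=0,\quad x,t\in\R,\\
u(0,\cdot)=u_0\in H^s(\R),\end{array}\right.
\end{equation}
where $k\geq1$ is an integer and $\H$ is the Hilbert transform, with symbol
$-i\operatorname{sgn}\xi$. We ask for which $s$ the problem is locally well-posed
with a smooth flow map.

For $k=1$, which is the internal wave model of Benjamin \cite{Ben} and Ono
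\cite{Ono}, there is no such $s$ \cite{MST}. A continuous flow nevertheless exists
for $s\geq1$ by Tao \cite{Tao1}, for $s\geq0$ by Ionescu and Kenig \cite{IK}, and
for $s>-1/2$ by Killip, Laurens and Vi\c{s}an \cite{KLV}. For $k=2$, Kenig and
Takaoka \cite{KT} obtained well-posedness in $H^{1/2}(\R)$, and the flow map is not
$\C^3$ below this space \cite{MR1}.

For $k\geq4$ the threshold is given by the scaling
\begin{equation}\label{scaling}
u\longmapsto \nu^{1/k}u(\nu^2t,\nu x),\qquad \nu>0,
\end{equation}
which preserves the equation and the $\dot H^{s_k}$ norm, $s_k=1/2-1/k$. Molinet and
Ribaud \cite{MR1,MR2} treated small data for $s>s_k$ and large data for $s\geq1/2$,
and showed that the flow map is not $\C^{k+1}$ for $s<s_k$. Burq and Planchon
\cite{BP} reached large data in $\dot H^{1/4}(\R)$ when $k=4$. Vento proved
large data well-posedness first for $k\geq12$, $s>s_k$ \cite{V1}, and then for
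$k\geq4$, $s\geq s_k$ \cite{V2}.

The remaining case is $k=3$, for which $s_3=1/6$. Well-posedness is known for
$s>1/3$, by \cite{MR1} for small data and by \cite{V2} for large data. Both proofs
use the maximal function norm $L^3_xL^\infty_T$, which costs $1/3$ of a derivative.
Moreover, \cite[Theorem 2]{V1} asserts that the flow map is not $\C^4$ for any
$s<1/3$, and $1/3$ has since been regarded as the threshold (see \cite{V2} and the
introduction of \cite{CLS}). As for large times, Hayashi and Naumkin \cite{HN}
described the asymptotics for nonlinearities $\partial_x(|u|^{p-1}u)$, $p\geq3$, with
small data in weighted spaces. We know of no scattering result for $k=3$ in
unweighted Sobolev spaces.

We show that the threshold for $k=3$ is in fact $1/4$. The proof replaces the
maximal function by the bilinear $L^2$ estimate for waves with different speeds. If
$u_{N_1},u_{N_2},u_{N_3}$ are free waves at frequencies
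$N_1\leq N_2\leq N_3\ll N$, and $v,z$ are free waves at frequency $N$, all of unit
$L^2$ norm, then
\[
N\iint|u_{N_1}u_{N_2}u_{N_3}vz|\leq N\|u_{N_1}\|_{L^\infty}\|u_{N_2}z\|_{L^2}
\|u_{N_3}v\|_{L^2}\lesssim N_1^{1/2}\leq(N_1N_2N_3)^{1/6}.
\]
So this interaction only needs $s=1/6$. The exponent $1/4$ comes from another one,
in which a single low frequency wave meets three copies of a high frequency wave
packet.

Bilinear estimates were used in this way for the quartic KdV equation by Gr\"unrock
\cite{Gr} and Tao \cite{Tao2}. The difficulty here is that they recover exactly the
derivative in the nonlinearity, so that not even a logarithm of $N$ may be lost. We
therefore put the bilinear estimate into the definition of the resolution space, and
propagate it by an interaction Morawetz identity. This way of proving bilinear
estimates goes back to Planchon and Vega \cite{PV}, and has been developed for
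nonlinear flows by Ifrim and Tataru \cite{IT}. For large data we move a frozen low
frequency part of $u_0$ into the linear operator, as in \cite{BP,V2}. No gauge
transformation is needed.

\subsection{Main results}
Set
\[
\sigma=\sigma_k=\max\Big(\frac14,\frac12-\frac1k\Big),
\]
so that $\sigma_3=1/4$ and $\sigma_k=s_k$ for $k\geq4$. The space
$X^s_T\subset\C([0,T];H^s(\R))\cap L^4_TL^\infty_x$ is given in Definition
\ref{defX}.

\begin{theorem}\label{thmain}
Let $k\geq3$ and $s\geq\sigma_k$. Every point of $H^s(\R)$ has a neighborhood $U$ and
a time $T>0$ such that, for each $u_0\in U$, (\ref{gBO}) has a unique solution
$u\in X^s_T$. The flow map $u_0\mapsto u$ is real analytic from $U$ to $X^s_T$.

If $s>\sigma_k$, one can take for $U$ any ball $\{\|u_0\|_{H^s}<R\}$, with
$T=T(k,s,R)$, and the flow map is Lipschitz on $U$.
\end{theorem}

For $k=3$ this lowers the known condition $s>1/3$ to $s\geq1/4$. For $k\geq4$,
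well-posedness is due to \cite{V2}, and we only add the smoothness of the flow map,
which was left open in \cite[Section 2.2]{V2}. We include these values of $k$ because
they take only a few more lines.

Our nonlinear estimate is uniform in $T$, which leads to a global result. Below,
$V(t)$ is the free group.

\begin{theorem}\label{thglobal}
Let $k=3$ and $s\geq1/4$. There is $\eps_0=\eps_0(s)>0$ such that, if
$u_0\in H^s(\R)$ and
\[
\|u_0\|_{L^2}\|D_x^{1/4}u_0\|_{L^2}^2\leq\eps_0,
\]
then the solution is global, and there are $u_\pm\in H^s(\R)$ with
$\|u(t)-V(t)u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.
\end{theorem}

The exponent $1/4$ cannot be lowered in the following sense.

\begin{theorem}\label{thill}
Let $k=3$, $s<1/4$ and $T>0$.
\begin{enumerate}
\item[(i)] No $\C^4$ map from a neighborhood of $0$ in $H^s(\R)$ to
$\C([0,T];H^s(\R))$ agrees with the flow map on small smooth data.
\item[(ii)] If $s\geq1/6$, then for every $R>0$ there are smooth global solutions
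$u_n$, $\tilde u_n$, with data of $H^s$ norm at most $R$, such that
\[
\|u_n(0)-\tilde u_n(0)\|_{H^s}\to0,\qquad
\liminf_{n\to\infty}\sup_{[0,T]}\|u_n(t)-\tilde u_n(t)\|_{H^s}>0.
\]
\end{enumerate}
\end{theorem}

Together with \cite{MR1,MR2}, these results show that for every $k\geq3$ the problem
(\ref{gBO}) has a smooth local flow on $H^s(\R)$ if and only if $s\geq\sigma_k$. We do
not know whether a merely continuous flow exists for $k=3$ and $1/6\leq s<1/4$.

Theorem \ref{thmain} contradicts \cite[Theorem 2]{V1} in the range $1/4\leq s<1/3$,
so we point out the gap. In the Appendix of the arXiv version of \cite{V1}, the
quotient $|e^{itP}-1|/|P|$ is bounded from below by a constant on a set where
$|P|\simeq N^2$. On that set it is at most $2/|P|\lesssim N^{-2}$, and the claimed
growth of the quartic iterate does not follow. This does not affect the
well-posedness theorems of \cite{V1,V2}.

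Section 2 contains the linear estimates, the resolution space and the bilinear
estimates. Section 3 deals with the frozen coefficient and with the nonlinearity.
Theorems \ref{thmain} and \ref{thglobal} are proved in Section 4, and Theorem
\ref{thill} in the Appendix.

\subsection{Notations}
Constants implied by $\lesssim$ and $\sim$ depend only on $k$ and $s$, unless
indicated by a subscript. In particular they do not depend on $T$. The norms
$L^q_TL^p_x$, $L^p_xL^q_T$ and $L^p_{xT}$ are taken over $[0,T]\times\R$, with
$0<T<\infty$. Negative times are covered by the symmetry $u(t,x)\mapsto u(-t,-x)$.
The \emph{spectrum} of a function is the support of its Fourier transform in $x$, and
$D_x^\alpha$ has symbol $|\xi|^\alpha$. We write
\[
L=\partial_t+\H\partial_x^2,\qquad S=\partial_t-i\partial_x^2,\qquad
V(t)=\mathcal F^{-1}e^{-it\xi|\xi|}\mathcal F .
\]
The operators $L$ and $S$ agree on positive frequencies, and (\ref{gBO}) reads
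$Lu=\mu\partial_x(u^{k+1})$ with $\mu=\mp1/(k+1)$.

We need a Littlewood-Paley decomposition finer than the dyadic one. Let
$\lambda=2^{1/12}$ and $\DD=\{\lambda^j:j\in\Z\}$. Sums over $K,M,N$ run over $\DD$. Fix
an even $\chi\in\C_0^\infty(\R)$, supported in $[-\lambda,\lambda]$, with
$0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Let $P_{\leq N}$ have symbol $\chi(\xi/N)$,
let $P_+$ be the projection on positive frequencies, and set
\[
\Delta_N=P_{\leq N}-P_{\leq N/\lambda},\qquad Q_N=P_+\Delta_N .
\]
The symbol of $Q_N$ is smooth and supported in $I_N=[N/\lambda,\lambda N]$. For real
$u$ we have $\Delta_Nu=2\Re Q_Nu$. With $\delta=\lambda^{-1}-\lambda^{-2}$,
\begin{equation}\label{sep}
\operatorname{dist}(I_M,I_N)\geq\delta N\quad\text{if }M\leq\lambda^{-3}N
\text{ or }M\geq\lambda^3N .
\end{equation}

\section{Linear estimates and technical lemmas}
\subsection{Linear estimates and resolution space}

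For a continuous function $\phi$ from $[0,T]$ to a Hilbert space $H$, let
\[
\|\phi\|_{V^2(H)}=\|\phi(0)\|_H+\sup_{0\leq t_0<\dots<t_n\leq T}
\Big(\sum_j\|\phi(t_j)-\phi(t_{j-1})\|_H^2\Big)^{1/2}.
\]

\begin{lemma}\label{lemfree}
We have
\begin{align}
\label{stri}\|V(t)\phi(t)\|_{L^\infty_TL^2_x}+\|V(t)\phi(t)\|_{L^4_TL^\infty_x}
&\lesssim\|\phi\|_{V^2(L^2)},\\
\label{maxi}\|V(t)\phi(t)\|_{L^k_xL^\infty_T}&\lesssim\|\phi\|_{V^2(\dot H^{s_k})}
\qquad(k\geq4).
\end{align}
\end{lemma}

\begin{proof}
The $L^\infty_TL^2_x$ bound is clear. For constant $\phi$, the $L^4_TL^\infty_x$ bound is
the Strichartz estimate, and (\ref{maxi}) is the maximal function estimate of
\cite{KPV} for $k=4$, combined with Sobolev embedding for $k>4$. For general $\phi$ we
use the embedding $V^2\subset U^p$, $2<p<\infty$ (\cite{KoT},
\cite[Corollary 2.6]{HHK}). It states that $\phi=\sum_nc_n\phi_n$ on $[0,T)$, where
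$\sum|c_n|\lesssim_p\|\phi\|_{V^2(H)}$ and each $\phi_n$ is a step function whose values
satisfy $\sum_j\|\phi_{n,j}\|_H^p\leq1$. Take $p=4$ for (\ref{stri}) and $p=k$ for
(\ref{maxi}). The $p$-th power of the norm of $V(t)\phi_n(t)$ is at most the sum of the
$p$-th powers of the norms of the free waves $V(t)\phi_{n,j}$, hence is bounded.
\end{proof}

For a compact interval $I$, let $\W(I)$ be the space of complex-valued
$v\in W^{1,1}([0,T];L^2(\R))$ with spectrum in $I$. Such functions are smooth in $x$ and
satisfy
\begin{equation}\label{flux}
\partial_t|v|^2+\partial_xj_v=2\Re(\bar v\,Sv),\qquad j_v=2\Im(\bar vv_x).
\end{equation}
Hence $\|v\|_{L^\infty_TL^2_x}\leq E(v)$, where
\[
E(v)=\big(\|v(0)\|_{L^2}^2+2\|\bar v\,Sv\|_{L^1_{xT}}\big)^{1/2}.
\]
The next lemma is a form of the interaction Morawetz estimate (compare \cite{PV,IT}).

\begin{lemma}\label{leminter}
If $v\in\W(I)$, $w\in\W(J)$ and $d=\operatorname{dist}(I,J)>0$, then
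\[
\|vw\|_{L^2_{xT}}\lesssim d^{-1/2}E(v)E(w).
\]
\end{lemma}

\begin{proof}
We may assume that $I$ lies to the right of $J$. Let
\[
m(t)=\iint_{x>y}|v(t,x)|^2|w(t,y)|^2\,dx\,dy,
\]
so that $0\leq m\leq E(v)^2E(w)^2$. By (\ref{flux}),
\[
m'(t)=\int\big(j_v|w|^2-|v|^2j_w\big)dx+e(t),\qquad
\int_0^T|e(t)|\,dt\leq2E(v)^2E(w)^2 .
\]
The integral in $x$ equals $2\Im\int\bar f f_x\,dx$ with $f=v\bar w$. The spectrum of $f$
lies in $[d,\infty)$, so this is at least $2d\|f\|_{L^2}^2$. It remains to integrate in
time.
\end{proof}

We also need local smoothing in the presence of a real drift.

\begin{lemma}\label{lemsmooth}
Let $\beta\in W^{1,\infty}(\R)$ be real with $\|\beta\|_{L^\infty}\leq N/2$. Let
$v\in\W(I_N)$ and $g=Sv+\beta v_x+\frac12\beta'v$. Then
\[
N\|v\|_{L^\infty_xL^2_T}^2\lesssim\|v(0)\|_{L^2}^2+\|\bar vg\|_{L^1_{xT}} .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\mathcal E$. We have
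$\partial_t|v|^2+\partial_x(j_v+\beta|v|^2)=2\Re(\bar vg)$, and so
$\|v\|_{L^\infty_TL^2_x}^2\leq2\mathcal E$. Fix a real Schwartz function $\psi$ with spectrum
in $[-1/4,1/4]$ and $\psi(0)=1$. For $x_0\in\R$ set $w(x)=N^{1/2}\psi(N(x-x_0))$. Multiplying
the identity by the bounded function $\int_{-\infty}^xw^2$ and integrating gives
\[
\int_0^T\!\!\int w^2(j_v+\beta|v|^2)\,dx\,dt\lesssim\mathcal E .
\]
The spectrum of $wv$ lies in $[N/2,2N]$. Since $w$ is real,
\[
\int w^2j_v\,dx=2\Im\int\overline{wv}\,(wv)_x\,dx\geq N\|wv\|_{L^2}^2 .
\]
As $|\beta|\leq N/2$, it follows that $N\|wv\|_{L^2_{xT}}^2\lesssim\mathcal E$. Finally,
Bernstein's inequality gives $|v(t,x_0)|=N^{-1/2}|(wv)(t,x_0)|\lesssim\|wv(t)\|_{L^2}$.
\end{proof}

\begin{definition}
Let $\A_N$ be the set of all $w$ with $E(w)\leq1$ which belong to $\W(J)$ for some $J$
with $\operatorname{dist}(J,I_N)\geq\delta N$. For measurable $z$ and $f$, and for
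$v\in\W(I_N)$, set
\begin{align*}
\|z\|_{Z_N}&=\|z\|_{L^\infty_TL^2_x}+\|z\|_{L^4_TL^\infty_x}+N^{1/2}\|z\|_{L^\infty_xL^2_T}
+N^{1/2}\sup_{w\in\A_N}\|zw\|_{L^2_{xT}},\\
\|f\|_{Y_N}&=\sup\big\{\|fz\|_{L^1_{xT}}:\|z\|_{Z_N}\leq1\big\},\\
\|v\|_{X_N}&=\|v(0)\|_{L^2}+\|Sv\|_{Y_N}.
\end{align*}
\end{definition}

The first two norms depend only on $|z|$ and $|f|$, and are invariant under
translations in $x$. By H\"older's and Minkowski's inequalities,
$\|z\|_{L^6_{xT}}\leq\|z\|_{Z_N}$ and
\begin{equation}\label{Ybasic}
\|f\|_{Y_N}\leq\min\big(\|f\|_{L^1_TL^2_x},N^{-1/2}\|f\|_{L^1_xL^2_T}\big),\qquad
\|Q_N\partial_xf\|_{Y_N}\lesssim N\|f\|_{Y_N}.
\end{equation}
If $z\in L^\infty_TL^2_x$ and $f\in L^1_TL^2_x$ have spectrum in $I_N$, then
\begin{equation}\label{crude}
\|z\|_{Z_N}\lesssim(1+NT^{1/2})\|z\|_{L^\infty_TL^2_x},\qquad
\|f\|_{L^1_TL^2_x}\lesssim(1+NT^{1/2})\|f\|_{Y_N}.
\end{equation}
The first bound follows from Bernstein's inequality, and the second from the first with
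$z(t)=f(t)/\|f(t)\|_{L^2}$. These crude bounds serve only to justify finiteness and
convergence.

\begin{proposition}\label{propemb}
For all $v\in\W(I_N)$,
\[
\|V(-t)v\|_{V^2(L^2)}+\|v\|_{Z_N}+E(v)\lesssim\|v\|_{X_N}.
\]
\end{proposition}

\begin{proof}
If $\varphi\in L^2$ has spectrum in $I_N$, then
$\|V(t)\varphi\|_{Z_N}\lesssim\|\varphi\|_{L^2}$ by Lemmas \ref{lemfree}, \ref{leminter} and
\ref{lemsmooth} (with $\beta=0$). Given $t_0<\dots<t_n$, set
\[
\varphi_j=V(-t_j)v(t_j)-V(-t_{j-1})v(t_{j-1})=\int_{t_{j-1}}^{t_j}V(-t)Sv\,dt
\]
and $z=\sum_j1_{[t_{j-1},t_j)}V(t)\varphi_j$. The square of each of the four terms in
$\|\cdot\|_{Z_N}$ is subadditive over disjoint time intervals, so
$\|z\|_{Z_N}^2\lesssim\sum\|\varphi_j\|_{L^2}^2$. Therefore
\[
\sum_j\|\varphi_j\|_{L^2}^2=\iint Sv\,\bar z\,dx\,dt
\lesssim\|Sv\|_{Y_N}\Big(\sum_j\|\varphi_j\|_{L^2}^2\Big)^{1/2},
\]
which proves the $V^2$ bound. Applying the same three lemmas to $v$, we get
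\[
\|v\|_{Z_N}\lesssim\|v\|_{X_N}+E(v),\qquad
E(v)^2\leq\|v\|_{X_N}^2+2\|v\|_{X_N}\|v\|_{Z_N}.
\]
Since $\|v\|_{Z_N}$ is finite by (\ref{crude}), Young's inequality concludes the proof.
\end{proof}

\begin{definition}\label{defX}
Let $s\geq1/4$. The space $Y^s_T$ consists of the real $F\in L^1([0,T];H^{-2}(\R))$ with
\[
\|F\|_{Y^s_T}=\sum_{N<1}\|Q_NF\|_{Y_N}
+\Big(\sum_{N\geq1}N^{2s}\|Q_NF\|_{Y_N}^2\Big)^{1/2}<\infty .
\]
The space $X^s_T$ consists of the functions $u=V(t)u_0+\int_0^tV(t-\tau)F(\tau)d\tau$ with
$u_0\in H^s(\R)$ real and $F\in Y^s_T$. Its norm is
\[
\|u\|_{X^s_T}=\|u(0)\|_{H^s}+\|Lu\|_{Y^s_T}.
\]
\end{definition}

By (\ref{crude}), $Y^s_T$ embeds continuously in $L^1_TH^{-2}_x$. With (\ref{Ybasic}) and
Fatou's lemma, this shows that $Y^s_T$, and hence $X^s_T$, is a Banach space. For
$u\in X^s_T$ we have $Q_Nu\in\W(I_N)$. We put $a_N(u)=\|Q_Nu\|_{X_N}$, so that
\begin{equation}\label{aN}
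\sum_N(1+N)^{2s}a_N(u)^2\lesssim\|u\|_{X^s_T}^2 .
\end{equation}

\begin{corollary}\label{corX}
Every $u\in X^s_T$ belongs to $\C([0,T];H^s(\R))$ and satisfies
\begin{equation}\label{V2X}
\|V(-t)u\|_{V^2(H^s)}+\|u\|_{L^4_TL^\infty_x}\lesssim\|u\|_{X^s_T}.
\end{equation}
If $k\geq4$ and $u\in X^{s_k}_T$, then
\begin{equation}\label{maxX}
\|P_{\leq N}u\|_{L^k_xL^\infty_T}\lesssim\min(1,N^{s_k})\|u\|_{X^{s_k}_T}.
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{propemb} and (\ref{aN}), the series $\sum_N\Delta_Nu$ converges in
$\C([0,T];H^s)$. For a fixed partition of $[0,T]$, we sum the squared $V^2$ bounds of
Proposition \ref{propemb} over $N$ with weights $(1+N)^{2s}$. This gives the $V^2(H^s)$
bound, and the rest follows from Lemma \ref{lemfree}.
\end{proof}

Since $H^\sigma\subset L^k$, we have
$X^\sigma_T\subset L^\infty_TL^k_x\cap L^4_TL^\infty_x\subset L^{k+1}_{xT}$. Thus
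$\partial_x(u^{k+1})$ is well defined in $L^1_TH^{-2}_x$ for $u\in X^\sigma_T$.

\subsection{Technical lemmas}

\begin{lemma}\label{lembil}
Let $u,v\in X^{1/4}_T$ and $\|z\|_{Z_K}\leq1$. If $M\leq\lambda^{-3}K$ or
$M\geq\lambda^3K$, then
\begin{equation}\label{bil1}
\|z\,\Delta_Mu\|_{L^2_{xT}}\lesssim K^{-1/2}a_M(u).
\end{equation}
If $M\leq\lambda^{-3}K$, then
\begin{equation}\label{bil2}
\|z\,P_{\leq M}u\|_{L^2_{xT}}\lesssim K^{-1/2}\|u\|_{X^{1/4}_T}.
\end{equation}
If $M\leq\lambda^{-3}N$, then
\begin{align}
\label{bil3}\|\Delta_Mu\,\Delta_Nv\|_{L^2_{xT}}&\lesssim N^{-1/2}a_M(u)a_N(v),\\
\label{bil4}\|\Delta_Mu\,\Delta_Nv\|_{L^4_TL^2_x}&\lesssim(M/N)^{1/4}a_M(u)a_N(v).
\end{align}
\end{lemma}

\begin{proof}
Estimate (\ref{bil1}) follows from (\ref{sep}), the definition of $Z_K$ and the bound
$E(Q_Mu)\lesssim a_M(u)$. Taking $z$ to be a multiple of $Q_Nv$ gives (\ref{bil3}). By
Bernstein's inequality, the $L^\infty_TL^2_x$ norm of the same product is
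$\lesssim M^{1/2}a_M(u)a_N(v)$, and (\ref{bil4}) follows by interpolation.

For (\ref{bil2}), write $u=V(t)u(0)+u'$. The function $w=P_+P_{\leq M}V(t)u(0)$ has spectrum
in $[0,\lambda^{-2}K]$ and $E(w)\leq\|u(0)\|_{L^2}$, which takes care of the free part.
Since $u'(0)=0$,
\[
\sum_Na_N(u')=\sum_N\|Q_NLu\|_{Y_N}\lesssim\|u\|_{X^{1/4}_T},
\]
so for $u'$ we can sum (\ref{bil1}).
\end{proof}

\begin{lemma}\label{lemrestr}
Restriction to a subinterval of $[0,T]$ does not increase the norms $Y_N$ and $Y^s$.
Moreover, if $F\in Y^s_T$, then $\|F\|_{Y^s_{T'}}\to0$ as $T'\to0$.
\end{lemma}

\begin{proof}
By (\ref{flux}), restricting $w$ to a subinterval does not increase $E(w)$. Hence extending
$z$ by zero from the subinterval does not increase $\|z\|_{Z_N}$, and the first claim
follows. For fixed $N$, the $Y_N$ norm of $Q_NF$ on $[0,T']$ is at most
$\|Q_NF\|_{L^1_{T'}L^2_x}$, which tends to $0$. Dominated convergence in $N$ gives the second
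claim.
\end{proof}

\section{Nonlinear estimates}
\subsection{The frozen coefficient}

For large data, one term of the nonlinearity will have the form $\partial_x(\beta r)$, with
$\beta$ independent of time and large in $L^1$. It does not become small on short time
intervals, so we treat it as part of the linear operator. What matters below is that the
constant in (\ref{estdrift}) does not depend on the frequency bound $N_1$.

\begin{proposition}\label{propdrift}
Let $s\geq1/4$ and $B,N_1\geq1$. There is $T_0=T_0(s,B,N_1)>0$ with the following property.
Let $\beta$ be real, with spectrum in $[-N_1,N_1]$ and $\|\beta\|_{L^1}\leq B$, and let
$T\leq T_0$. For all real $r_0\in H^s(\R)$ and $F\in Y^s_T$, the problem
\[
Lr+\partial_x(\beta r)=F,\qquad r(0)=r_0,
\]
has a unique solution $r\in X^s_T$, and
\begin{equation}\label{estdrift}
\|r\|_{X^s_T}\lesssim B^2\big(\|r_0\|_{H^s}+\|F\|_{Y^s_T}\big).
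\end{equation}
\end{proposition}

\begin{proof}
By Bernstein's inequality we can fix $N_2\sim BN_1$ with
$N_2\geq\max(2\|\beta\|_{L^\infty},4N_1)$. Let $r\in X^s_T$, $r_N=Q_Nr$ and $a_N=a_N(r)$. Write
$Q_N\partial_x(\beta r)=D_N+R_N$, where
\[
D_N=\beta\partial_xr_N+\tfrac12\beta'r_N\quad\text{if }N\geq N_2,\qquad
D_N=0\quad\text{if }N<N_2 .
\]
For $N<N_2$ we have
$\|R_N\|_{L^1_TL^2_x}\lesssim TN\|\beta\|_{L^\infty}\|r\|_{L^\infty_TL^2_x}$. For $N\geq N_2$,
\[
R_N=[Q_N\partial_x,\beta]r-\tfrac12\beta'r_N .
\]
This involves only the frequencies of $r$ in $[N/2,2N]$. The commutator has kernel
$N^2\psi(N(x-y))(\beta(y)-\beta(x))$ with $\psi$ a Schwartz function, so its $L^2$ operator
norm is $\lesssim\|\beta'\|_{L^\infty}$. Hence
\[
\|R_N\|_{L^1_TL^2_x}\lesssim T\|\beta'\|_{L^\infty}\sum_{N/4\leq M\leq4N}a_M .
\]
Altogether, with $C_*=C_*(s,B,N_1)$,
\begin{equation}\label{estR}
\sum_{N<1}\|R_N\|_{Y_N}+\Big(\sum_{N\geq1}N^{2s}\|R_N\|_{Y_N}^2\Big)^{1/2}
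\leq C_*T\|r\|_{X^s_T}.
\end{equation}
Next, (\ref{Ybasic}) and the bound $\|\beta'\|_{L^1}\lesssim N_1B$ give
\begin{equation}\label{estD}
\|D_N\|_{Y_N}\lesssim BN^{1/2}\|r_N\|_{L^\infty_xL^2_T}.
\end{equation}
The right-hand side is $\lesssim Ba_N$. Thus $r\mapsto\partial_x(\beta r)$ is bounded from
$X^s_T$ to $Y^s_T$.

Now set $F=Lr+\partial_x(\beta r)$ and $g_N=Q_NF-R_N$, so that $Sr_N+D_N=g_N$. For $N\geq N_2$,
Lemma \ref{lemsmooth} and Proposition \ref{propemb} yield
\[
N\|r_N\|_{L^\infty_xL^2_T}^2\lesssim\|r_N(0)\|_{L^2}^2+a_N\|g_N\|_{Y_N}.
\]
Inserting this in (\ref{estD}), we find
\[
a_N\leq\|r_N(0)\|_{L^2}+\|g_N\|_{Y_N}+\|D_N\|_{Y_N}
\lesssim B\|r_N(0)\|_{L^2}+\|g_N\|_{Y_N}+Ba_N^{1/2}\|g_N\|_{Y_N}^{1/2}.
\]
Therefore $\|Sr_N\|_{Y_N}\leq a_N\lesssim B^2(\|r_N(0)\|_{L^2}+\|g_N\|_{Y_N})$. For $N<N_2$ we
simply have $Sr_N=g_N$. Summing over $N$ and using (\ref{estR}),
\[
\|r\|_{X^s_T}\lesssim B^2\big(\|r(0)\|_{H^s}+\|F\|_{Y^s_T}+C_*T\|r\|_{X^s_T}\big).
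\]
This gives (\ref{estdrift}) for $T\leq T_0$, and with it uniqueness.

The same a priori bound holds with $\beta$ replaced by $\tau\beta$, uniformly in
$\tau\in[0,1]$. The bounded operators $r\mapsto(r(0),Lr+\tau\partial_x(\beta r))$ from $X^s_T$
to $H^s\times Y^s_T$ depend affinely on $\tau$, and the one with $\tau=0$ is invertible by the
definition of $X^s_T$. By the method of continuity, so is the one with $\tau=1$.
\end{proof}

\subsection{Estimate of $\|\partial_x(u_1\cdots u_{k+1})\|_{Y^s_T}$}

\begin{proposition}\label{propmulti}
Let $k\geq3$ and $s\geq\sigma$. For all $T>0$ and $u_1,\dots,u_{k+1}\in X^s_T$,
\begin{equation}\label{multi}
\|\partial_x(u_1\cdots u_{k+1})\|_{Y^s_T}\lesssim
\sum_i\|u_i\|_{X^s_T}\prod_{j\neq i}\|u_j\|_{X^\sigma_T}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\|u\|=\|u\|_{X^\sigma_T}$ and
\[
A_K(u)=\sum_{N\geq K/(16(k+1))}a_N(u).
\]
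By (\ref{aN}) and Young's inequality for sequences,
$\sum_{K\geq1}K^{2s}A_K(u)^2\lesssim\|u\|_{X^s_T}^2$. So it is enough to prove
\begin{equation}\label{goal}
\|Q_K\partial_x(u_1\cdots u_{k+1})\|_{Y_K}\lesssim
\begin{cases}
\sum_iA_K(u_i)\prod_{j\neq i}\|u_j\|&\text{if }K\geq1,\\[2pt]
K^{1/8}\prod_j\|u_j\|&\text{if }K<1.
\end{cases}
\end{equation}

\medskip\noindent\textbf{The case $k=3$.}
Here $\sigma=1/4$ and $a_N(u)\lesssim(1+N)^{-1/4}\|u\|$. Hence
\begin{gather}
\label{sum1}\sum_NN^{1/8}a_N(u)\lesssim\|u\|,\qquad
\sum_{N\leq K}N^{1/6}a_N(u)\lesssim\min(1,K^{1/6})\|u\|,\\
\label{sum2}A_K(u)\lesssim K^{-1/4}\|u\|\ \ (K\geq1),\qquad
A_K(u)\lesssim(1+|\log K|)\|u\|\ \ (K<1).
\end{gather}
Split $u_i=\ell_i+h_i$ with $\ell_i=P_{\leq K/64}u_i$. We sort the terms of the product by
the number of factors $\ell_i$, relabelling so that these come first. When needed we expand
further into products
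\[
p=p_1p_2p_3p_4,\qquad p_i=\Delta_{N_i}u_i,
\]
and we write $\mathbf a=\prod_ia_{N_i}(u_i)$. The expansion of each factor converges in
$\C([0,T];H^{1/4})\subset L^\infty_TL^4_x$. So after applying $Q_K$, the expansion of the product
converges in $L^1_TL^2_x$, and hence in $Y_K$.

Note that $Q_Kp=0$ unless $\max N_i>K/8$. In particular $Q_K(\ell_1\ell_2\ell_3\ell_4)=0$. By
(\ref{Ybasic}), each remaining $p$ contributes at most a constant times
$K\sup\|pz\|_{L^1_{xT}}$, where the supremum is over $\|z\|_{Z_K}\leq1$. Fix such a $z$.

\medskip\noindent\emph{Three low factors.}
Here $N_1,N_2,N_3\leq K/64$ and $N_4>K/8$. Suppose for instance that $N_1$ is the smallest
frequency. By Bernstein's inequality, (\ref{bil1}) and (\ref{bil3}),
\[
\|pz\|_{L^1_{xT}}\leq\|p_1\|_{L^\infty_{xT}}\|p_2z\|_{L^2_{xT}}\|p_3p_4\|_{L^2_{xT}}
\lesssim K^{-1}N_1^{1/2}\mathbf a\leq K^{-1}(N_1N_2N_3)^{1/6}\mathbf a .
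\]
The last bound is symmetric in the low frequencies. Summing it with (\ref{sum1}),
\begin{equation}\label{c3}
\|Q_K\partial_x(\ell_1\ell_2\ell_3h_4)\|_{Y_K}\lesssim
\min(1,K^{1/2})\|u_1\|\|u_2\|\|u_3\|A_K(u_4).
\end{equation}

\noindent\emph{Two low factors.}
Suppose for instance that $N_1\leq N_2\leq K/64<N_3\leq N_4$, so that $N_4>K/8$. By
(\ref{bil1}) and (\ref{bil4}),
\[
\|pz\|_{L^1_{xT}}\leq\|p_2z\|_{L^2_{xT}}\|p_1p_4\|_{L^4_TL^2_x}\|p_3\|_{L^4_TL^\infty_x}
\lesssim K^{-3/4}N_1^{1/4}\mathbf a\leq K^{-3/4}(N_1N_2)^{1/8}\mathbf a .
\]
The other orderings give the same bound, and (\ref{sum1}) yields
\begin{equation}\label{c2}
\|Q_K\partial_x(\ell_1\ell_2h_3h_4)\|_{Y_K}\lesssim K^{1/4}\|u_1\|\|u_2\|A_K(u_3)A_K(u_4).
\end{equation}

\noindent\emph{One low factor.}
We do not expand $\ell_1$. We bound $\|\ell_1z\|_{L^2_{xT}}$ by (\ref{bil2}) and use
$\|h_i\|_{L^6_{xT}}\lesssim A_K(u_i)$. This gives
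\begin{equation}\label{c1}
\|Q_K\partial_x(\ell_1h_2h_3h_4)\|_{Y_K}\lesssim K^{1/2}\|u_1\|A_K(u_2)A_K(u_3)A_K(u_4).
\end{equation}

\noindent\emph{No low factor.}
Five real numbers whose moduli lie in $[\lambda^{-3}K,\lambda^3K]$ cannot add up to zero,
because three of them have the same sign and $3>2\sqrt2=2\lambda^6$. Hence $Q_Kp=0$ if all the
$N_i$ lie in $[\lambda^{-2}K,\lambda^2K]$. Otherwise (\ref{bil1}) applies to one of the products
$p_iz$, and we put the other three factors in $L^6_{xT}$. Thus
$\|pz\|_{L^1_{xT}}\lesssim K^{-1/2}\mathbf a$, and
\begin{equation}\label{c0}
\|Q_K\partial_x(h_1h_2h_3h_4)\|_{Y_K}\lesssim K^{1/2}\prod_iA_K(u_i).
\end{equation}

For $K\geq1$, we keep one factor $A_K$ in each of (\ref{c3})--(\ref{c0}) and bound the others by
(\ref{sum2}). This cancels the powers of $K$. For $K<1$, each of the four bounds is
$\lesssim K^{1/4}(1+|\log K|)^4\prod\|u_j\|$. This proves (\ref{goal}) for $k=3$.

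\medskip\noindent\textbf{The case $k\geq4$.}
Here the usual argument with local smoothing and the maximal function applies, as in
\cite{MR1,V2}. The product $\prod_iP_{\leq N}u_i$ converges to $\prod_iu_i$ in $L^1_{xT}$ as
$N\to\infty$, and it is annihilated by $Q_K$ when $N<K/(16(k+1))$. By telescoping,
\[
Q_K(u_1\cdots u_{k+1})=\sum_{N\geq K/(16(k+1))}\sum_iQ_K\Big(\Delta_Nu_i
\prod_{j<i}P_{\leq N/\lambda}u_j\prod_{j>i}P_{\leq N}u_j\Big).
\]
We estimate each product in $L^1_xL^2_T$, using
$\|\Delta_Nu_i\|_{L^\infty_xL^2_T}\lesssim N^{-1/2}a_N(u_i)$, (\ref{maxX}) and $ks_k\geq1$. By
(\ref{Ybasic}), the left-hand side of (\ref{goal}) is
\[
\lesssim\sum_i\sum_{N\geq K/(16(k+1))}(K/N)^{1/2}\min(1,N)\,a_N(u_i)\prod_{j\neq i}\|u_j\| .
\]
This implies both parts of (\ref{goal}).
\end{proof}

\section{Proof of Theorems \ref{thmain} and \ref{thglobal}}

For $0<\theta\leq1$ we use on $X^s_T$ the equivalent norm
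\[
\|u\|_X=\|u\|_{X^\sigma_T}+\theta\|u\|_{X^s_T},
\]
and we define $\|\cdot\|_Y$ on $Y^s_T$ and $\|\cdot\|_H$ on $H^s$ in the same way. Proposition
\ref{propmulti}, applied with the exponents $\sigma$ and $s$, gives
\begin{equation}\label{multitheta}
\|\partial_x(u_1\cdots u_{k+1})\|_Y\lesssim\prod_i\|u_i\|_X ,
\end{equation}
uniformly in $\theta$ and $T$. Likewise (\ref{estdrift}) holds in these norms, uniformly in
$\theta$.

\subsection{Proof of Theorem \ref{thmain}}
\mbox{}

\medskip\noindent\textbf{Step 1: the fixed point.}
Let $R,N_0\geq1$, and let $b=b(x)$ be real, with spectrum in $[-N_0,N_0]$ and
$\|b\|_{H^\sigma}\leq R$. Take $\theta$ such that $\theta\|b\|_{H^s}\leq R$. We look for a solution
$u=b+r$. The equation for $r$ is
\begin{equation}\label{eqr}
Lr+\partial_x(\beta r)=G+\N(r),\qquad r(0)=u_0-b,
\end{equation}
where $\beta=-(k+1)\mu b^k$, $G=\mu\partial_x(b^{k+1})-\H b''$ and
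\[
\N(r)=\mu\sum_{j=2}^{k+1}\binom{k+1}{j}\partial_x(b^{k+1-j}r^j).
\]
The spectrum of $\beta$ lies in $[-kN_0,kN_0]$, and $\|\beta\|_{L^1}=\|b\|_{L^k}^k\lesssim R^k$ with
a constant independent of $N_0$. Both $G$ and $Lb=\H b''$ are derivatives of $L^2$ functions with
bounded spectrum, so (\ref{Ybasic}) gives
\[
\|G\|_Y+\|Lb\|_Y\lesssim_{R,N_0}T .
\]
In particular $\|b\|_X\leq3R$ for small $T$.

For $T$ as in Proposition \ref{propdrift}, let $\Phi(r)$ be the solution of the linear problem with
datum $u_0-b$ and right-hand side $G+\N(r)$. By (\ref{estdrift}) and (\ref{multitheta}), there is
$C_1=C_1(k,s,R)\geq1$ such that, for $\|r\|_X\leq\kappa\leq1$,
\[
\|\Phi(r)\|_X\leq C_1\big(\|u_0-b\|_H+\|G\|_Y+\kappa^2\big),\qquad
\|D\Phi(r)\|_{X\to X}\leq C_1\kappa ,
\]
and such that changing $u_0$ to $u_0'$ changes $\Phi(r)$ by at most $C_1\|u_0-u_0'\|_H$. Set
\[
\kappa=\frac1{4C_1},\qquad\rho=\frac{\kappa}{8C_1}.
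\]
These numbers depend only on $k,s,R$. Then choose $T_1=T_1(k,s,R,N_0)$ so that for $T\leq T_1$ the
conditions above hold and $\|G\|_Y\leq2\rho$. Note that $T_1$ does not depend on $\theta$.

If $T\leq T_1$ and $\|u_0-b\|_H<2\rho$, then $\Phi$ maps the ball $\|r\|_X\leq\kappa$ into its
interior and is a contraction with ratio $1/4$. Its fixed point gives a solution $u=b+r\in X^s_T$.
Two such solutions satisfy
\begin{equation}\label{lip}
\|u\|_X\leq3R+1,\qquad\|u-u'\|_X\leq2C_1\|u_0-u_0'\|_H .
\end{equation}
The map $(u_0,r)\mapsto r-\Phi(r)$ is a continuous polynomial whose derivative in $r$ is
invertible. By the analytic implicit function theorem, $u$ depends analytically on $u_0$.

Since $\theta$ may be taken as small as we like, this construction applies near every
$u_0\in H^s$ with $\|u_0-b\|_{H^\sigma}<\rho$, with the same $T_1$. Given $u_0\in H^s$, we take
$R=\max(1,\|u_0\|_{H^\sigma})$ and $b=P_{\leq N}u_0$ with $N$ large. This proves existence and
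analyticity.

\medskip\noindent\textbf{Step 2: uniqueness.}
Let $u,u'\in X^\sigma_T$ be solutions with the same datum $u_0$. Apply Step 1 with $s=\sigma$,
$\theta=1$, and $R$, $b$ chosen as just described. By Lemma \ref{lemrestr},
\[
\limsup_{T'\to0}\|u-b\|_{X^\sigma_{T'}}\leq\|u_0-b\|_{H^\sigma}<\rho<\kappa/2,
\]
and the same holds for $u'$. So for small $T'$, both $u-b$ and $u'-b$ are the fixed point of $\Phi$
on $[0,T']$. By Lemma \ref{lemrestr} the argument can be restarted at any time at which $u=u'$.
Since $u$ and $u'$ are continuous in time, they agree on $[0,T]$.

\medskip\noindent\textbf{Step 3: the case $s>\sigma$.}
Let $R\geq1$ and $\|u_0\|_{H^s}<R$. Fix $N\geq1$ with $N^{\sigma-s}R<\rho/2$, and set
$b=P_{\leq N}u_0$, $N_0=\lambda N$ and $\theta=\rho/(2R)$. Then $\|u_0-b\|_{H^\sigma}<\rho/2$, and
$T_1$ depends only on $k,s,R$. Let also $\|u_0'\|_{H^s}<R$. If $\|u_0-u_0'\|_{H^\sigma}\leq\rho/2$,
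then $\|u_0'-b\|_H<2\rho$, and the second bound in (\ref{lip}) applies. Otherwise
$\|u_0-u_0'\|_{H^s}>\rho/2$, and we apply the first bound in (\ref{lip}) to each solution. In both
cases $\|u-u'\|_{X^s_T}\lesssim_R\|u_0-u_0'\|_{H^s}$. This completes the proof. \qed

\medskip
The proof also shows that regularity persists. If $u\in X^\sigma_T$ is a solution, its orbit is
compact in $H^\sigma$. Hence, for any $s\geq\sigma$, one pair $(R,N_0)$ serves in Step 1 for all the
data $u(t)$. If $u(0)\in H^s$, we can therefore iterate Steps 1 and 2 with a fixed time step, and we
get $u\in\C([0,T];H^s)$. In particular, data in $H^\infty(\R)$ give the classical smooth solutions,
and our flow is the continuous extension of the classical one.

\subsection{Proof of Theorem \ref{thglobal}}
Let $k=3$, and assume first that $\|u_0\|_{H^{1/4}}\leq\eps$. Choose $\theta$ with
$\theta\|u_0\|_{H^s}\leq\eps$. If $\eps$ is small in terms of $s$, then by (\ref{multitheta}) the map
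\[
u\longmapsto V(t)u_0+\mu\int_0^tV(t-\tau)\partial_x(u^4)\,d\tau
\]
is a contraction of the ball $\|u\|_X\leq4\eps$, for every $T>0$. By uniqueness we obtain a global
solution with $\sup_T\|u\|_{X^s_T}<\infty$. By (\ref{V2X}), the function $V(-t)u(t)$ has finite
$2$-variation on $[0,\infty)$ with values in $H^s$. It therefore converges as $t\to+\infty$.

For later use, we denote the quartic iterate by
\[
\I(f)=\mu\int_0^tV(t-\tau)\partial_x\big((V(\tau)f)^4\big)\,d\tau .
\]
Proposition \ref{propmulti} with $s=1/4$ gives $\|u-V(t)u_0\|_{X^{1/4}_T}\lesssim\eps^4$. A second
application gives
\begin{equation}\label{rem1}
\sup_{t\geq0}\|u-V(t)u_0-\I(u_0)\|_{H^{1/4}}\lesssim\eps^7 .
\end{equation}

Now suppose that $\|u_0\|_{L^2}\leq m_0$ and $\|D_x^{1/4}u_0\|_{L^2}\leq m_1$, where $m_0,m_1>0$ and
$m_0m_1^2\leq\eps_0$. The scaling (\ref{scaling}) multiplies these two norms by $\nu^{-1/6}$ and
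$\nu^{1/12}$ respectively. Choose $\nu\in\DD$ with $\nu^{1/4}\sim m_0/m_1$. The rescaled datum then has
$H^{1/4}$ norm $\lesssim(m_0m_1^2)^{1/3}$, so the previous case applies if $\eps_0$ is small. The map
$z\mapsto\nu^{1/2}z(\nu^2t,\nu x)$ is an isometry from $Z_N$ on $[0,T]$ onto $Z_{\nu N}$ on
$[0,\nu^{-2}T]$. It follows that (\ref{scaling}) maps $X^s_T$ onto $X^s_{\nu^{-2}T}$, and undoing the
scaling proves the theorem. \qed

\medskip
Undoing the scaling in (\ref{rem1}) also gives, when $m_0m_1^2\leq\eps_0(1/4)$,
\begin{equation}\label{rem2}
\sup_{t\geq0}\big\|D_x^{1/4}\big(u-V(t)u_0-\I(u_0)\big)\big\|_{L^2}\lesssim m_1(m_0m_1^2)^2 .
\end{equation}

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

Here we prove Theorem \ref{thill}. As in \cite{MST,MR1}, we exhibit data for which an iterate is
large. For part (ii) we then show that this iterate dominates the remainder, in the spirit of
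\cite{BT}.

For large $N$, let $J_N=[N-\sqrt N,N+\sqrt N]$, and let $\Pi_N$ be the Fourier projection on $J_N$.
Define real functions $\phi,h_N\in H^\infty(\R)$ by
\[
\hat\phi=1_{[-1,1]},\qquad\widehat{h_N}=N^{-1/4}(1_{J_N}+1_{-J_N}).
\]
Then $\|h_N\|_{H^s}\sim N^s$. The width of $J_N$ is chosen so that the packet $V(t)h_N$ does not
disperse during the time $N^{-1}$ that it takes to cross $\phi$.

\begin{lemma}\label{lemlower}
There is $c>0$ such that, with $t_N=c/N$, for all large $N$ and all $\alpha,\gamma\geq0$,
\[
\|\Pi_N\I(\alpha\phi+\gamma h_N)(t_N)\|_{L^2}\gtrsim\alpha\gamma^3N^{1/2},\qquad
\Pi_N\I(\gamma h_N)=0 .
\]
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thill}]
(i) Suppose that such a map $\Psi$ exists, and fix $f\in H^\infty(\R)$. By (\ref{rem1}),
\[
\Psi(\eps f)=\eps V(t)f+\eps^4\I(f)+O(\eps^7)\quad\text{in }\C([0,T];H^s)
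\]
as $\eps\to0$. Hence $D^4\Psi(0)[f,f,f,f]=24\,\I(f)$, and so
$\sup_{[0,T]}\|\I(f)\|_{H^s}\leq C\|f\|_{H^s}^4$ with $C$ independent of $f$. The functions
$f_N=\phi+N^{-s}h_N$ are bounded in $H^s$. However, Lemma \ref{lemlower} gives
\[
\|\I(f_N)(t_N)\|_{H^s}\gtrsim N^sN^{-3s}N^{1/2}=N^{1/2-2s}\longrightarrow\infty,
\]
while $t_N\leq T$ for large $N$. This is a contradiction.

(ii) Let $1/6\leq s<1/4$. For small $\eps>0$, set
\[
f=\eps\big(N^{2s-1/2}\phi+N^{-s}h_N\big),\qquad\tilde f=\eps N^{-s}h_N .
\]
Both functions have $H^s$ norm $\lesssim\eps$, and $\|f-\tilde f\|_{H^s}\to0$ as $N\to\infty$. Since
$-s\leq2s-1/2$, their $L^2$ and $\dot H^{1/4}$ norms are bounded respectively by
\[
m_0=C\eps N^{2s-1/2},\qquad m_1=C\eps N^{1/4-s}.
\]
As $m_0m_1^2=C^3\eps^3$, the corresponding smooth solutions $u$ and $\tilde u$ are global, by Theorem
\ref{thglobal}. By (\ref{rem2}),
\[
N^s\|\Pi_N(u-V(t)f-\I(f))\|_{L^2}\lesssim N^{s-1/4}m_1\eps^6\lesssim\eps^7,
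\]
and the same holds for $\tilde u$ and $\tilde f$. Moreover $\Pi_NV(t)(f-\tilde f)=0$. Lemma
\ref{lemlower} gives $\Pi_N\I(\tilde f)=0$ and
\[
N^s\|\Pi_N\I(f)(t_N)\|_{L^2}\gtrsim\eps^4N^sN^{2s-1/2}N^{-3s}N^{1/2}=\eps^4 .
\]
Therefore, if $\eps$ is small enough, $\|u(t_N)-\tilde u(t_N)\|_{H^s}\gtrsim\eps^4$ for all large $N$.
We fix such an $\eps$, small also in terms of $R$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemlower}]
Let $f=\alpha\phi+\gamma h_N$ and $\omega(\xi)=\xi|\xi|$. Then
\[
\widehat{\I(f)}(t,\xi)=\frac{i\mu\xi}{(2\pi)^3}e^{-it\omega(\xi)}
\int_0^t\int_{\xi_1+\dots+\xi_4=\xi}e^{i\tau\Omega}\prod_{i=1}^4\hat f(\xi_i)\,d\xi_1d\xi_2d\xi_3\,d\tau,
\]
where $\Omega=\omega(\xi)-\sum_i\omega(\xi_i)$. Let $\xi\in J_N$. On the support of the integrand,
$|\xi_i-n_iN|\leq\sqrt N$ with $n_i\in\{-1,0,1\}$, and $|\xi_i|\leq1$ when $n_i=0$. For large $N$ this
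forces $\sum n_i=1$. If $\alpha=0$, all the $n_i$ are odd, so this is impossible. This proves the second
claim.

For each of the three values of $n_i$ we have
\[
\omega(\xi_i)=2N\xi_i-n_iN^2+O(N),
\]
and similarly $\omega(\xi)=2N\xi-N^2+O(N)$. Hence $\Omega=O(N)$. If $c$ is small, then
$\cos(\tau\Omega)\geq1/2$ for $0\leq\tau\leq t_N$. Since $\hat f\geq0$, we obtain for $\xi\in J_N$
\[
|\widehat{\I(f)}(t_N,\xi)|\gtrsim(\hat f*\hat f*\hat f*\hat f)(\xi)
\geq\alpha\gamma^3N^{-3/4}\big(1_{[-1,1]}*1_{J_N}*1_{J_N}*1_{-J_N}\big)(\xi).
\]
The function $1_{J_N}*1_{J_N}*1_{-J_N}$ is $\gtrsim N$ on $[N-2\sqrt N,N+2\sqrt N]$. So the right-hand side
is $\gtrsim\alpha\gamma^3N^{1/4}$ on $J_N$. As $|J_N|=2\sqrt N$, the first claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a
quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006).

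\bibitem{Ben} T.B. Benjamin, \emph{Internal waves of permanent form in fluids of great depth},
J. Fluid Mech. 29 (1967).

\bibitem{BP} N. Burq and F. Planchon, \emph{Smoothing and dispersive estimates for 1D Schr\"odinger
equations with BV coefficients and applications}, J. Funct. Anal. 236 (2006).

\bibitem{CLS} L. Campos, F. Linares and T.S.R. Santos, \emph{Sharp well-posedness for the
$k$-dispersion generalized Benjamin-Ono equations: short and long time results}, arXiv:2410.17217.

\bibitem{Gr} A. Gr\"unrock, \emph{A bilinear Airy-estimate with application to gKdV-3},
Differential Integral Equations 18 (2005).

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II
equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009); erratum,
27 (2010).

\bibitem{HN} N. Hayashi and P.I. Naumkin, \emph{Large time asymptotics of solutions to the
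generalized Benjamin-Ono equation}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic dispersive equations,
Part III: the quasilinear Schr\"odinger flow}, arXiv:2306.00570.

\bibitem{IK} A.D. Ionescu and C.E. Kenig, \emph{Global well-posedness of the Benjamin-Ono equation
in low-regularity spaces}, J. Amer. Math. Soc. 20 (2007).

\bibitem{KPV} C.E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of
dispersive equations}, Indiana Univ. Math. J. 40 (1991).

\bibitem{KT} C.E. Kenig and H. Takaoka, \emph{Global wellposedness of the modified Benjamin-Ono
equation with initial data in $H^{1/2}$}, Int. Math. Res. Not. (2006).

\bibitem{KLV} R. Killip, T. Laurens and M. Vi\c{s}an, \emph{Sharp well-posedness for the
Benjamin-Ono equation}, Invent. Math. 236 (2024).

\bibitem{KoT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal
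pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{MR1} L. Molinet and F. Ribaud, \emph{Well-posedness results for the generalized
Benjamin-Ono equation with small initial data}, J. Math. Pures Appl. 83 (2004).

\bibitem{MR2} L. Molinet and F. Ribaud, \emph{Well-posedness results for the generalized
Benjamin-Ono equation with arbitrary large initial data}, Int. Math. Res. Not. (2004), no. 70.

\bibitem{MST} L. Molinet, J.-C. Saut and N. Tzvetkov, \emph{Ill-posedness issues for the
Benjamin-Ono and related equations}, SIAM J. Math. Anal. 33 (2001).

\bibitem{Ono} H. Ono, \emph{Algebraic solitary waves in stratified fluids}, J. Phys. Soc. Japan
39 (1975).

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Tao1} T. Tao, \emph{Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$},
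J. Hyperbolic Differ. Equ. 1 (2004).

\bibitem{Tao2} T. Tao, \emph{Scattering for the quartic generalised Korteweg-de Vries equation},
J. Differential Equations 232 (2007).

\bibitem{V1} S. Vento, \emph{Sharp well-posedness results for the generalized Benjamin-Ono equation
with high nonlinearity}, Differential Integral Equations 22 (2009), 425--446; arXiv:math/0703640.

\bibitem{V2} S. Vento, \emph{Well-posedness for the generalized Benjamin-Ono equations with
arbitrary large initial data in the critical space}, Int. Math. Res. Not. (2010); arXiv:0807.2193.

\end{thebibliography}

\end{document}
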